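\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\w}{\wedge}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gi}{G^{\rm int}}

\title{Five-Brane Tadpoles in M-theory and Type IIA Flux Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which higher derivative couplings can generate five-brane charge on a smooth background. McOrist and Sethi proposed one such coupling in M-theory, as a way to permit flux on compact seven-manifolds. We classify the covariant forms of degree at most $D-3$ that are closed on shell in eleven-dimensional and type IIA supergravity, to all orders in derivatives. It follows that no local coupling generates M5-brane charge, and that membrane charge is not corrected beyond eight derivatives. The proposed coupling is the derivative of a Chern--Simons form, and its charge comes entirely from degenerate fibers. Given the standard superspace Bianchi identities, we exclude smooth supersymmetric Minkowski flux vacua within the derivative expansion. A torsion charge does survive, and we construct a smooth compact seven-manifold that requires $16$ M5-branes modulo $32$. Finally, we show that the Bianchi identities of massive type IIA are also rigid.
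\end{abstract}

\section{Introduction}

Two derivative supergravity does not allow flux in a smooth compactification to Minkowski or de Sitter space~\cite{nogo}. The best understood ways around this obstruction use a tadpole: curvature induces a brane charge, and flux is turned on to cancel it. For M-theory on an eight-manifold this is membrane charge, induced by $C\w X_8$ with $X_8=(p_1^2-4p_2)/192$. The same coupling underlies the four-dimensional flux vacua of type IIB~\cite{tadpole}.

For M-theory on a seven-manifold, the brane that fills space-time is the M5-brane. McOrist and Sethi~\cite{MS} dualized $C\w X_8$ along a three-torus and obtained an eight derivative coupling $C_6\w X_5$. The form $X_5$ is built from curvature and flux, and acts as a source for $dG$. They proposed that it is a special case of a covariant form which induces M5-brane charge on smooth compact spaces. They also constructed orientifold vacua by duality, and argued that smooth versions very probably exist. The geometric meaning of $X_5$, the list of all such couplings, and the existence of smooth vacua were left open.

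\subsection{Are higher derivative couplings enough?}

The complete effective action is unknown, so this question cannot be settled by examining one coupling. We will classify all of them. Our main result is that a covariant form of degree at most $D-3$, closed by virtue of the supergravity equations, equals a polynomial in the fluxes, their duals and the Pontryagin forms, plus the derivative of a covariant form. In eleven dimensions there is no such polynomial of degree five.

As a consequence, every consistent derivative expansion of M-theory can be brought to the form
\be\label{main}
dG=0,\qquad dG_7=-\tfrac12 G\w G+b\,\ell^3\,G\w p_1+\ell^6\left(c_1p_1^2+c_2p_2\right)
\ee
to all orders in the Planck length $\ell$. Here $G_7=\star G+\ldots$ is covariant and $b,c_1,c_2$ are constants. Parity sets $b=0$, and five-brane anomaly cancellation fixes the last term to be a multiple of $X_8$. So the mechanism proposed in~\cite{MS} cannot operate on a smooth manifold, at eight derivatives or at any other order.

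We then draw out what this means for compactification.
\begin{itemize}
\item The form $X_5$ of~\cite{MS} has an explicit gauge invariant primitive. Its charge is a residue at degenerate fibers.
\item Smooth supersymmetric Minkowski vacua have no internal flux within the derivative expansion. This step assumes the superspace form of~\eqref{main}.
\item Without supersymmetry, the flux near a Ricci-flat large volume limit obeys a sum rule. For $G_2$ holonomy its real cohomology class must vanish.
\item An M5-brane tadpole on a smooth compact space does exist, but it is torsion. We give examples in dimensions six and seven, and six is the lowest possible dimension.
\end{itemize}

Throughout we consider bosonic backgrounds, and couplings that are polynomial in the curvature, the fluxes and their derivatives. Casimir energies and instanton effects are not of this kind. The orientifold vacua of~\cite{MS} contain singular five-brane sources and do not conflict with our results.

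\subsection{The basic idea and relation to past work}

A source for $dG$ must be closed on shell, and it carries charge only if it is not the derivative of a covariant form. This is a problem in local cohomology. At lowest order in the number of fields it becomes a problem about free fields, and we show that it can be solved one field at a time. Lorentz invariance then leaves very few possibilities.

Parts of this problem have known answers. For natural forms built from a metric off shell, the answer goes back to Gilkey and Anderson~\cite{natural}. Barnich, Brandt and Henneaux treated Einstein--Yang--Mills theory~\cite{BBH}. Henneaux, Knaepen and Schomblond found the invariant on-shell cohomology of free $p$-forms in flat space~\cite{HKS}. Our calculation covers interacting $p$-forms coupled to gravity. The filtration it uses is of the kind familiar from Vinogradov's work on conservation laws~\cite{Vin}.

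On the string theory side, Liu and Minasian argued that the dependence of $X_8$ on the $B$-field must be exact~\cite{LM}. They, and Kahle and Minasian~\cite{KM}, also studied the reduction of Pontryagin forms on a circle. Most recently Sethi has shown that supersymmetry allows no local deformation of the M-theory action below eight derivatives, and exactly one at eight~\cite{Sethi}. Our classification concerns only the charges. It holds at every order, however, and assumes neither supersymmetry, nor an action, nor a potential for $G$.

Section~\ref{sugra} states the classification and section~\ref{couplings} derives it. Section~\ref{compact} applies it to compact backgrounds, and section~\ref{massive} to type IIA. The free field calculations are in the appendix.

\section{Supergravity Constraints}\label{sugra}

The flux equations of eleven-dimensional supergravity are
\be
dG=0,\qquad d\star G=-\tfrac12G\w G .
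\ee
For a compactification on a closed manifold $\cM_7$ we take
\be\label{ansatz}
ds^2=e^{2w(y)}d\hat s_4^2+g_{mn}dy^mdy^n,\qquad G=\Gi+f\,e^{4w}\,{\rm vol}_4 ,
\ee
where $\hat R_{\mu\nu}=\Lambda\hat g_{\mu\nu}$ and ${\rm vol}_4$ is the unwarped volume form. The two traces of the Einstein equation are
\begin{align}
4\Lambda e^{-2w}-e^{-4w}\nabla^2e^{4w}&=-\tfrac23|\Gi|^2-\tfrac43f^2,\label{ext}\\
R_7-4e^{-w}\nabla^2e^{w}&=\tfrac56|\Gi|^2+\tfrac76f^2.\label{int}
\end{align}
Integrating~\eqref{ext} against $e^{4w}$ shows that $\Lambda\geq0$ forces $\Lambda=0$, vanishing flux and constant $w$. This is the no-go theorem that a tadpole is meant to evade.

To describe the possible corrections we treat $D=11$ and $D=10$ together. By a \emph{flux} $F$ we mean $G$ in the first case. In the second we mean one of $m,d\phi,F_2,H,F_4$, where the Romans mass $m$ is regarded as a closed zero-form and may be omitted. Each flux of positive degree has a dual $\widetilde F=e^{a\phi}\star F$. The equations of motion set $dF$, $d\widetilde F$ and the Einstein frame Ricci tensor equal to expressions quadratic in the fluxes.

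A \emph{covariant form} is a finite sum of contractions of the tensors $\nabla^kR$ and $\nabla^kF$ with the metric and the $\epsilon$-tensor. Its coefficients may be arbitrary smooth functions of $\phi$. The \emph{order} of a term is its number of factors. Its \emph{weight} is its number of derivatives, where $\nabla$ and $F$ count one and $R$ counts two. The equations are homogeneous in weight, and the order never exceeds the weight. We write $X\approx0$ if $X$ vanishes by the supergravity equations and their covariant derivatives.

Let $\cA$ be the graded commutative algebra freely generated by the fluxes, their duals and the Pontryagin forms, with functions of $\phi$ as coefficients. We only use it in degrees up to $D-2$. The flux equations define a differential on $\cA$.

The classification is the following statement. \emph{If $X$ is a covariant $p$-form with $p\leq D-3$, and $dX\approx Q'$ for some $Q'\in\cA$, then}
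\be\label{class}
X\approx dY+Q,\qquad Y\ \text{\it covariant},\quad Q\in\cA .
\ee
We will also see that an element of $\cA$ vanishes on shell only if it is zero. Applying~\eqref{class} to closed forms, and then to primitives of elements of $\cA$, shows that the on-shell cohomology of covariant forms equals $H^p(\cA)$ for $p\leq D-3$.

\section{Couplings to All Orders}\label{couplings}

\subsection{Reducing to free fields}\label{reduce}

Expand about flat space with zero flux and constant dilaton. Let $\sM$ be the span of the components of $\partial^kR$ and $\partial^kF$ at the origin, viewed as linear functions on the polynomial solutions of the linearized equations. The relations among these components are the linearized field equations and curvature identities. The space
\be
\sM=\sM_R\oplus\bigoplus_F\sM_F
\ee
is a graded module over $S=\R[\partial_a]$. On tensor products $\partial_a$ acts by the Leibniz rule.

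Let $\Lambda^\bullet$ denote the constant forms, generated by $e^a=dx^a$. If a covariant form $X$ begins at order $n$, its leading part is a Lorentz invariant element $X_n\in\Lambda^\bullet\otimes\Sym^n\sM$, depending on $\phi$ as a parameter. The leading part of $dX$ is $d_0X_n$ with $d_0=e^a\partial_a$, because differentiating a function of $\phi$ raises the order. We need two facts.

First, if $X_n=0$ then $X$ is equal on shell to a covariant form of higher order. Indeed, each linear relation in $\sM$ is the leading part of an exact relation: a field equation, a Bianchi identity, a commutator of covariant derivatives, or a derivative of one of these. The replacement can be made covariantly because tensor representations of the Lorentz group are completely reducible.

Second, if $X$ vanishes on every formal Taylor series solution of supergravity, then $X_n=0$. To see this, extend a polynomial linearized solution $\Phi_1$ to a series $t\Phi_1+t^2\Phi_2+\ldots$ solving the full equations. At each step one must solve
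\be\label{sources}
dF=u,\qquad d\star F=v,\qquad \mathcal E_{ab}(h)=T_{ab},
\ee
where $\mathcal E$ is the linearized Einstein operator. The sources are polynomial. By the Noether identities and the lower order equations, $u$ and $v$ are closed and $T$ is conserved. Appendix~\ref{free} shows that~\eqref{sources} then has polynomial solutions. By homogeneity $\Phi_k$ can be chosen to affect only Taylor coefficients of weight at least $k$, so the series is a formal solution for each $t$. On it $X=t^nX_n(\Phi_1)+\ldots$, and hence $X_n=0$.

Together these facts show that $X\approx0$ exactly when $X$ vanishes on all formal solutions.

\subsection{The free cohomology}\label{freecoh}

For a graded $S$-module $\sN$, write $H^p(\sN)$ for the cohomology of $d_0$ on $\Lambda^\bullet\otimes\sN$. All our modules are bounded below and finite-dimensional in each degree. Let $\sE$ be the finite-dimensional module spanned by $\xi_a$ and $\sigma_{ab}=\partial_{[a}\xi_{b]}$, where $\xi$ is a Killing vector of flat space. Appendix~\ref{free} shows that for every $\sN$, every flux $F$ of degree $k\geq1$ and every $p\leq D-3$, the following chain maps are onto in cohomology:
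\begin{align}
H^{p-k}(\sN)\oplus H^{p-D+k}(\sN)&\to H^p(\sM_F\otimes\sN),&(\alpha,\beta)&\mapsto F\w\alpha+\star F\w\beta,\label{mapF}\\
H^{p-2}(\sE\otimes\sN)&\to H^p(\sM_R\otimes\sN),&\sigma_{ab}\alpha^{ab}+\xi_a\beta^a&\mapsto R_{ab}\w\alpha^{ab}.\label{mapR}
\end{align}
Here $R_{ab}$ is the curvature two-form. For the Romans mass $\sM_m=\R$ and there is nothing to show.

Apply these maps to each factor of $\sM^{\otimes n}$ in turn. Each step replaces one factor by a finite-dimensional module and pulls out an undifferentiated form. Since $\Sym^n\sM$ is a direct summand of $\sM^{\otimes n}$, every class in $H^p(\Sym^n\sM)$ with $p\leq D-3$ is represented by a polynomial in the forms
\be
e^a,\qquad R_{ab},\qquad F,\qquad \star F .
\ee

An invariant class is represented by an invariant polynomial, which is obtained by contracting the indices of $e^a$ and $R_{ab}$ with $\eta$ and $\epsilon$. Neither form has more indices than its degree, so a term containing $\epsilon$ has degree at least $D$. A contraction with $\eta$ is a product of traces of powers of $R$ and of chains that end on two factors $e^a$. The chains vanish because $R_{ab}\w e^b=0$ and $e_a\w e^a=0$. Only the Pontryagin forms and the fluxes remain. Thus an invariant $d_0$-closed element satisfies
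\be\label{freeclass}
X_n=d_0Y_n+Q_n,\qquad Q_n\in\cA ,
\ee
with $Y_n$ invariant.

The monomials of $\cA$ in degree at most $D-2$ are also linearly independent in $\Lambda^\bullet\otimes\Sym\sM$. Each is non-zero, as one sees by placing its factors along disjoint directions. In this range a monomial is determined by its degree and field content, apart from the pair $p_1^2,p_2$. Pontryagin forms depend only on the Weyl tensor~\cite{Avez}, and the Weyl tensors of $\mathbb{CP}^4$ and $\mathbb{CP}^2\times\mathbb{CP}^2$, each times flat space, separate this pair.

\subsection{Restoring the interactions}

We can now prove~\eqref{class}. Let $X$ have fixed weight and begin at order $n$, with $dX\approx Q'\in\cA$. By section~\ref{reduce} and the independence just shown, $Q'$ has no terms of order below $n$, and $d_0X_n=Q_n'$. Every term on the left of this equation contains a differentiated field, and no term on the right does. Both sides therefore vanish.

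We may then use~\eqref{freeclass}, and promote $Y_n$ and $Q_n$ to covariant forms. The difference $X-dY_n-Q_n$ is equal on shell to a form of order greater than $n$. Its derivative is $Q'-dQ_n$ on shell, which again lies in $\cA$, so the step can be repeated. The process ends because the order is bounded by the weight. This establishes~\eqref{class}.

\subsection{An application to M-theory}\label{mtheory}

In eleven dimensions $\cA$ is spanned, through degree nine, by
\be
1;\qquad G,\ p_1;\qquad \star G;\qquad G^2,\ G p_1,\ p_1^2,\ p_2 ,
\ee
and the only non-zero differential is $d\star G=-\frac12G^2$. In degrees one to eight the on-shell cohomology is therefore
\be\label{table}
H^4=\langle G,\ p_1\rangle,\qquad H^8=\langle Gp_1,\ p_1^2,\ p_2\rangle,\qquad H^p=0\ \text{otherwise}.
\ee

Write the corrected equations as formal series $E_0+\sum_{j\geq1}\ell^jE_j=0$. Here $E_0$ stands for the supergravity equations, including $dG$, and $E_j$ is covariant of weight $j+2$. We ask only that the system be \emph{consistent}: each formal solution of supergravity should be the leading term of a formal solution of the corrected equations. Otherwise the corrections would impose new conditions on the fields at $\ell=0$.

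Suppose that $dG=\ell^jX+O(\ell^{j+1})$. Taking $d$ of this equation shows that $dX$ vanishes on every formal solution of supergravity, so $dX\approx0$. By~\eqref{table}, $X\approx dY$ with $Y$ covariant. Set
\be
G'=G-\ell^jY .
\ee
The difference $X-dY$ is a combination of supergravity equations, and these are $O(\ell)$ in the corrected theory. Hence $dG'=O(\ell^{j+1})$. Induction on $j$ gives a covariant redefinition after which $dG=0$ to all orders. In a parity invariant theory $Y$ can be chosen with the parity of $G$, so the redefinition also makes sense on non-orientable manifolds.

Once $G$ is exactly closed, the same argument applies to the equation for $d\star G$. Its exact corrections are absorbed into the definition of $G_7$. The remaining corrections lie in $H^8$, whose generators have weights five, eight and eight. They can appear only at orders $\ell^3$ and $\ell^6$, which proves~\eqref{main}.

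\subsection{The couplings from duality}\label{duality}

The form $X_5$ of~\cite{MS} was written down only for backgrounds with a torus isometry. One might hope that it escapes the classification by having no covariant extension, so we also treat it directly.

By definition $X_5=\iota_3\iota_2\iota_1X_8$, evaluated on an auxiliary metric with commuting Killing vectors $\xi_i=\partial/\partial y^i$. We take $y^i$ to have unit period. The connection forms $\theta^i=dy^i+A^i$ of this metric are built from the three-form of the dual background. Wherever the dual background is a smooth torus bundle without five-branes, the auxiliary space is also a smooth torus bundle.

Let $\mu_i=\nabla\xi_i$, and consider the connections
\be
\nabla_t=\nabla-(1-t)\,\theta^i\mu_i
\ee
with curvatures $R_t$. Since $\nabla_{\xi_i}=\mathcal L_{\xi_i}+\mu_i$, the connection $\nabla_0$ differentiates along the fibers by the Lie derivative. In an invariant frame it is pulled back from the base, so $\iota_iR_0=0$. Regard $X_8$ as a symmetric quartic form. The Chern--Simons formula reads
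\be
X_8(R)=X_8(R_0)+dT_7,\qquad T_7=4\int_0^1dt\,X_8(\theta^i\mu_i,R_t,R_t,R_t).
\ee
The form $T_7$ is invariant under the torus, so each $\iota_i$ anticommutes with $d$ when acting on it. We conclude that
\be\label{X5}
X_5=dY_4,\qquad Y_4=-\iota_3\iota_2\iota_1T_7 .
\ee
The form $Y_4$ is unchanged by gauge transformations of the $A^i$ and by $SL(3,\Z)$. It is therefore globally defined on the smooth part of the base. On a compact base the charge of $X_5$ is the integral of $Y_4$ over tubes around the degenerate fibers, and it vanishes if there are none.

The D6-brane coupling of~\cite{MS} shows what these fibers are. In that case $X_3=\iota\tr R\w R$ on a circle bundle, and $d\theta=\iota_yH$ in the dual frame. The Chern--Simons form is $\theta\w(2\tr\mu R_0+d\theta\tr\mu^2)$. The horizontal part of $R$ is $R_h=R_0+\mu\,d\theta$, so
\be\label{X3}
X_3=dY_2,\qquad Y_2=d\theta\,\tr\mu^2-2\tr(\mu R_h).
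\ee
This circle case appears in a related form in~\cite{LM,KM}.

For Taub--NUT, $\mu=O(r^{-2})$ and $R=O(r^{-3})$, so there is no contribution from infinity. At the center $R$ is bounded, while $\tr\mu^2\to-16\pi^2$ because the circle rotates two planes at unit rate. With $p_1=-\tr R^2/8\pi^2$ we find, up to orientation,
\be
\int p_1=2\oint_{r\to0}d\theta=2\oint_{r\to0}\iota_yH .
\ee
This is an instance of Bott's residue formula~\cite{Bott}. The whole induced charge is the residue at the core of the dual NS5-brane, where the Bianchi identity already has an explicit source. Duality does preserve the tadpole, as argued in~\cite{MS}, but it does not preserve smoothness.

\section{Compact Backgrounds}\label{compact}

\subsection{The supersymmetric case}\label{susy}

Consider a supersymmetric Minkowski vacuum of the form~\eqref{ansatz}. We may pass to a cover and take $\cM_7$ oriented. Section~\ref{couplings} fixed the Bianchi identities of the bosonic fields. Here we make one further assumption, which is standard~\cite{HT}: the theory is parity invariant, and the identities hold in superspace,
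\be\label{super}
d\mathbf G=0,\qquad d\mathbf G_7=-\tfrac12\mathbf G\w\mathbf G+\beta X_8(\mathbf R).
\ee
We do not need to know how the supersymmetry transformations are corrected.

An unbroken supersymmetry is an odd vector field $q$ that preserves these superforms and commutes with space-time translations. The bracket $K=[q,q]$ is a non-zero translation $K_0$, plus possibly an internal Killing vector. On invariant forms, Cartan's identities give $[d,\iota_q^2]=\iota_K$ up to sign conventions. Apply this to $\mathbf G_7$ and restrict to the bosonic background, where single contractions with $q$ are fermionic and vanish. The result is
\be\label{calib}
d\Sigma=\iota_KG_7-\omega\w G+4\beta X_8(\nu,R,R,R),
\ee
where $\Sigma$, $\omega$ and $\nu$ are the restrictions of $\iota_q^2\mathbf G_7$, $\iota_q^2\mathbf G$ and $\iota_q^2\mathbf R$. At two derivatives this is the calibration condition of~\cite{GP}. The use of superforms to obtain such identities is developed in~\cite{superforms}.

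Take the part of~\eqref{calib} with exactly three space-time legs. The term $\omega\w G$ does not contribute, because $\omega$ has at most two such legs and $G$ has none or four.

The last term does not contribute either. The connection defining $R$ may have torsion, but it is Poincar\'e invariant. A Lorentz invariant tensor with three indices cannot contain $\epsilon_{\mu\nu\rho\sigma}$, so the connection is also invariant under space-time reflections. The linear map $\nu\mapsto X_8(\nu,R,R,R)$ therefore commutes with $O(1,3)$. But $\nu$ takes values in $\Lambda^2(\R^{1,3}\oplus\R^7)$, which does not contain the $O(1,3)$ representation $\Lambda^3\R^{1,3}$.

Write $G_7={\rm vol}_4\w\cG_3+(\text{internal})$. What remains of~\eqref{calib} is $d\Sigma=\iota_{K_0}{\rm vol}_4\w\cG_3$ in this component. Since $\Sigma$ is translation invariant, $\cG_3$ is exact on $\cM_7$. As there is no source for $dG$,
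\be\label{zero}
\int_{\cM_7}\Gi\w\cG_3=0 .
\ee
Define the correction $\Delta$ to the duality relation by $\cG_3=\pm e^{4w}\star_7(\Gi+\Delta)$, and let $\|\cdot\|$ be the $L^2$ norm with weight $e^{4w}$. Then~\eqref{zero} says that $\|\Gi\|^2=-(\Gi,\Delta)$. Therefore
\be\label{dichotomy}
\Gi=0\qquad\text{or}\qquad\|\Delta\|\geq\|\Gi\| .
\ee

The second option lies outside the derivative expansion. A reflection of space-time combined with $G\to-G$ fixes $g$ and $f$, while it reverses $\Gi$ and ${\rm vol}_4$. So $\Delta$ is odd in $\Gi$, and each of its terms contains a factor $\nabla^k\Gi$. Suppose that the fields vary on a length scale $L$, in the sense that
\be
|\nabla^kR|\leq a_kL^{-k-2},\qquad|\nabla^kG|\leq a_kL^{-k-1},\qquad\|\nabla^k\Gi\|\leq a_kL^{-k}\|\Gi\|
\ee
for constants $a_k$. A term of order $\ell^j$ in $\Delta$ then has norm at most a constant times $(\ell/L)^j\|\Gi\|$. Thus for $L\gg\ell$, at any order of truncation, the internal flux vanishes.

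This argument places no restriction on the holonomy, the diameter or the injectivity radius. In particular it covers twisted tori with small fibers, like those in~\cite{MS}. The five-brane sources in those orientifolds cannot be smoothed away in any regime where the derivative expansion applies.

\subsection{The large volume case}

A different argument works without supersymmetry. Consider a family of solutions of size $L$, with $\epsilon=\ell/L\to0$, and use units in which $L=1$. Write $\langle\cdot\rangle$ for the average over $\cM_7$ and normalize $\langle w\rangle=0$. We assume that the fields converge in $C^\infty$ on a fixed $\cM_7$, and that $\Lambda$ has a non-negative limit. This includes Minkowski, de Sitter and scale separated $AdS_4$ families that do not collapse. By section~\ref{sugra}, the limit has $w=\Lambda=0$, no flux, and a Ricci-flat metric $g_0$.

The first correction has eight derivatives~\cite{Sethi}. We write the Lagrangian as $R-\frac12|G|^2+\epsilon^6\mathcal L_8$ plus Chern--Simons terms, and require the field equations up to errors that are $O(\epsilon^7)$ in $C^1$. Let $Z$ be the average of $\mathcal L_8$ on $g_0$ with $G=0$.

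The correction adds $-\epsilon^6(U_{MN}-\frac19g_{MN}U^P{}_P)$ to the right side of the equation for $R_{MN}$, where $U_{MN}$ is the metric variation of the eight derivative action. In the limit, constant rescalings of the space-time metric and of the internal metric give $\langle U^\mu{}_\mu\rangle=-2Z$ and $\langle U^m{}_m\rangle=\frac12Z$. The averages of the right sides of~\eqref{ext} and~\eqref{int} therefore become
\be\label{avg}
-\tfrac23A-\tfrac43\langle f^2\rangle,\qquad\tfrac56A+\tfrac76\langle f^2\rangle,\qquad\text{with}\quad A=\langle|\Gi|^2\rangle-2\epsilon^6Z,
\ee
up to $o(\epsilon^6)$.

To control the left sides, put $\rho=\langle|\Gi|^2+f^2\rangle+\epsilon^6$. All derivatives are bounded, so interpolation gives $\|\Gi\|_{C^1}^2+\|f\|_{C^1}^2=O(\rho^{1-\delta})$ for every $\delta>0$. Integrating the corrected form of~\eqref{ext} gives $\Lambda=O(\rho)$. The Schauder estimate then gives $\|w\|_{C^2}=O(\rho^{1-\delta})$, and the internal Einstein equation gives $\|{\rm Ric}_7\|_{C^0}=O(\rho^{1-\delta})$.

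The average scalar curvature is smaller than this. Let $\lambda(g)$ be Perelman's functional, the lowest eigenvalue of $-4\nabla^2+R_7$, with normalized eigenfunction $e^{-\psi/2}$. Haslhofer and M\"uller~\cite{HM} proved that for a closed Ricci-flat $g_0$ there are a $C^{2,\alpha}$ neighborhood and a $\vartheta\in(0,\frac12]$ for which
\be
|\lambda(g)|^{1-\vartheta}\leq\|{\rm Ric}+\nabla\nabla\psi\|_{L^2(e^{-\psi})} .
\ee
The tensor on the right is the gradient of $\lambda$ up to sign, so it is orthogonal to $\nabla\nabla\psi$. Its norm is thus at most $\|{\rm Ric}\|_{C^0}$. Eigenvalue perturbation theory gives $\lambda=\langle R_7\rangle+O(\|R_7\|_{C^0}^2)$. Choosing $\delta<\vartheta$, we obtain $\langle R_7\rangle=o(\rho)$.

The two expressions in~\eqref{avg} are therefore equal to $4\Lambda$ and to zero, up to $o(\rho)$. The second equality forces $\rho=O(\epsilon^6)$, and we arrive at
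\be\label{sumrule}
\left\langle|\Gi|^2+\tfrac75f^2\right\rangle=2\epsilon^6Z+o(\epsilon^6),\qquad\Lambda=-\tfrac1{10}\langle f^2\rangle+o(\epsilon^6).
\ee

The periods of $G$ lie in $\frac12(2\pi\epsilon)^3\Z$, so a non-zero real flux class costs at least a constant times $\epsilon^6$. Flux therefore requires $Z>0$. Now $\mathcal L_8$ at zero flux is a combination of $t_8t_8R^4$ and the eight-dimensional Euler density. The second vanishes in seven dimensions, and the first vanishes when there is locally a parallel spinor~\cite{LPST}. If the local holonomy of $g_0$ lies in $G_2$, the real class of $\Gi$ must then vanish for small $\epsilon$. The runaway found in four-dimensional supergravity by Beasley and Witten~\cite{BW} is not cured by warping, by deforming the metric, or by higher derivative terms.

\subsection{A smooth manifold with a tadpole}\label{torsion}

Differential forms do not detect torsion, so one possibility remains. M-theory is defined on ${\rm Pin}^+$ manifolds, with $G$ twisted by the orientation bundle. Flux quantization says that twice the normalized flux is a twisted integral class reducing to $w_4$ modulo two~\cite{Wflux,FH}. Without M5-branes such a class exists only if the twisted Bockstein
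\be
\widetilde W_5=\widetilde\beta(w_4)\in H^5(\cM;\widetilde\Z)
\ee
vanishes~\cite{Wparity}. This class has order at most two.

On a closed ${\rm Pin}^+$ manifold of dimension at most seven, $w_2=w_3=0$ and the fourth Wu class vanishes. Hence $w_4=w_1^4$, and there is no tadpole on an orientable space. There is none in dimension five or less either, since $H^5(\cM;\widetilde\Z)$ then has no torsion. We now show that it does occur in dimensions six and seven.\footnote{The example offered in~\cite{Wparity} is $\RP^8$. Its total Stiefel--Whitney class is $(1+a)^9=1+a+a^8$, so in fact $w_4=0$ there.}

Remove small balls around the $32$ fixed points of $x\to-x$ on $T^5$, and let $\cW$ be the quotient. Its boundary consists of $32$ copies of $\RP^4$, which we identify with one another by translations. Let $\cS$ be a two-sphere with $32$ holes. Define
\be
\cM_6=(\cW\times S^1)\cup(\RP^4\times\cS),\qquad\cM_7=\cM_6\times S^1 .
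\ee
The gluing is along the $32$ copies of $\RP^4\times S^1$, and each boundary circle of $\cS$ is given its boundary orientation. Both manifolds are smooth and closed.

They are also ${\rm Pin}^+$. With periodic spinors on $T^5$, the involution lifts to $\gamma_1\cdots\gamma_5$, which squares to $+1$. The lift commutes with translations by half periods, so it induces the same ${\rm Pin}^+$ structure on all $32$ boundaries of $\cW$. Give $S^1$ its bounding spin structure. The spin structure of the sphere restricts to the bounding one on each boundary circle of $\cS$. The structures on the two pieces therefore agree along every gluing surface.

Suppose that a twisted integral class $c$ reduced to $w_4$. Each $\RP^4\times\{{\rm pt}\}$ has trivial normal bundle and $w_4(\RP^4)\neq0$, so the period of $c$ on it is odd. The $32$ boundaries of $\cW$ are homologous in $\RP^4\times\cS$, with equal signs, so they all have the same period $2n+1$. But together they bound $\cW$, which gives $32(2n+1)=0$. This is impossible, and so
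\be
\widetilde W_5(\cM_6)\neq0,\qquad\widetilde W_5(\cM_7)\neq0 .
\ee

M5-branes supply the missing charge. Place a net number $N$ of them at points of $\cW$, filling space-time and wrapping both circles. Gauss's law on $\cW$ gives $N=\pm32(n+\frac12)$, or
\be
N\equiv16\pmod{32}.
\ee
Sixteen branes suffice. On the orientation cover, the projection $S^4\times\cS\to S^4$ extends over the other piece to an odd map into $\R^5$, independent of the circles. Its degree on the boundary is $32$, so it has $16$ zeros on $\cW$, counted with sign. Away from them it defines a map to $\RP^4$. The pullback of the twisted generator is a class $c$ reducing to $w_1^4=w_4$, and $c/2$ has unit flux around each zero.

The number $16$ is familiar from the singular orientifold $T^5/\Z_2$~\cite{T5}. Here it is imposed by a smooth manifold. This is a statement about charge, and we do not claim that $\cM_7$ carries a static solution.

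\section{Massive Type IIA Supergravity}\label{massive}

It was suggested in~\cite{MS} that a similar mechanism might operate in massive type IIA. The classification settles the bulk part of this question, for the massless and massive theories together. The uncorrected identities are
\be\label{IIA}
dH=0,\qquad dF_2=mH,\qquad dF_4=H\w F_2 .
\ee

Functions of $\phi$ and the form $d\phi$ drop out of the cohomology, by the Poincar\'e lemma on a line. What remains is an algebra $\cB$ over $\R[m]$, or over $\R$ in the massless theory. It is spanned by $H$ in degree three, by $F_2^2,F_4,p_1$ in degree four, and by $HF_2$ in degree five. Its elements of degree three and five are closed, so it has no non-zero exact elements in degree four or six. The cohomology is generated by
\be
H^3:\ H,\qquad H^4:\ F_2^2-2mF_4,\ \ p_1,\qquad H^5=0 ,
\ee
where $mH$ is exact.

Suppose that the first corrections to the right sides of~\eqref{IIA} are $\ell^jX_4$, $\ell^jX_3$ and $\ell^jX_5$, of weight $j+2\geq3$. Here $\ell$ is the string length and the dependence on the dilaton is arbitrary. Consistency requires
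\be\label{IIAcons}
dX_4\approx0,\qquad dX_3\approx-mX_4,\qquad dX_5\approx H\w X_3-X_4\w F_2 .
\ee
After a redefinition of $H$ we may take $X_4\in\cB$.

In the massive theory the second condition says that $mX_4$ is exact, so $X_4=0$. In both theories $X_3$ is now closed. It is exact, because the only non-trivial class in degree three has weight one, and we remove it by redefining $F_2$. In the massless theory the third condition then says that $X_4\w F_2$ is exact, so again $X_4=0$. Finally $X_5$ is closed, hence exact, and we remove it by redefining $F_4$.

By induction on $j$, the identities~\eqref{IIA} hold to all orders in suitable variables. No higher derivative bulk coupling generates NS5, D6 or D4-brane charge, with or without a Romans mass.

This leaves couplings supported on branes and orientifold planes. In the massless theory D6-branes and $O6^-$-planes lift to smooth geometry, so section~\ref{mtheory} includes them. In the massive theory there is no such lift, and we have not classified their world-volume couplings. Any new tadpole in massive type IIA that is visible in real cohomology would have to reside on such sources.

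\appendix
\section{Free Fields}\label{free}

We first solve~\eqref{sources}. The wave operator $\Box=d\delta+\delta d$ is onto on polynomials. If $u$ is closed, write $u=d\Box u'$. Then $F=\delta du'$ satisfies $dF=u$ and $\delta F=0$. The source $v$ is treated in the same way after taking the Hodge dual.

For gravity it is enough to find a symmetric $\bar h$ with $\Box\bar h=-2T$ and $\partial_a\bar h^{ab}=0$. Any solution of the first equation has harmonic divergence, since $T$ is conserved. Each $\partial_a$ is onto on harmonic polynomials, because its transpose is multiplication by $k_a$ in the integral domain $\R[k]/(k^2)$. The divergence can therefore be cancelled by adding a diagonal harmonic tensor.

Next we derive~\eqref{mapF} and~\eqref{mapR}, using two general facts. The first is that $\Lambda^\bullet\otimes\sN$ is the Koszul complex, so that
\be\label{tor}
H^p(\sN)={\rm Tor}^S_{D-p}(\sN,\R).
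\ee
This can be computed from any free resolution of $\sN$.

The second is that if $H^p(\sP)=0$ for $p<r$, then $H^p(\sP\otimes\sN)=0$ for $p<r$. To see this, filter by the degree in $\sN$. The filtration is finite at fixed total weight. In the associated graded complex $\partial_a$ acts only on $\sP$, so that complex is a sum of copies of $\Lambda^\bullet\otimes\sP$. The same reasoning applies to the mapping cone of~\eqref{mapF}.

For a flux of degree $k$, consider the sequence of polynomial forms
\be
\Omega^k\xrightarrow{(d,\,d\star)}\Omega^{k+1}\oplus\Omega^{D-k+1}\xrightarrow{\ d\ }\Omega^{k+2}\oplus\Omega^{D-k+2}\to\cdots .
\ee
It is exact after the first term, by the solvability just shown and the Poincar\'e lemma. Its graded dual is a free resolution of $\sM_F$. All its maps are of first order, so the resolution is minimal, and~\eqref{tor} gives
\be
\dim H^p(\sM_F)=\binom D{p-k}+\binom D{p-D+k},\qquad p\leq D-1 .
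\ee

The cocycles $F\w\alpha+\star F\w\beta$ with constant $\alpha,\beta$ supply exactly this many classes. They contain no derivative, so they are exact only if they vanish. To see that they are independent, take $F=e^I$ for an index set $I$. Every monomial of $F\w\alpha$ contains $I$, and every monomial of $\star F\w\beta$ contains its complement. No monomial of degree less than $D$ contains both, so the two terms vanish separately for every $I$, and $\alpha=\beta=0$. Thus~\eqref{mapF} is an isomorphism for $\sN=\R$ and $p\leq D-1$. Its cone has no cohomology for $p\leq D-2$. By the filtration this remains true for every $\sN$, which gives the required surjectivity.

For gravity, let $\sP_h$ be the module spanned by the derivatives of an on-shell metric perturbation. Let $\sP_\xi$ be the free module spanned by the derivatives of a gauge parameter. The Einstein operator maps onto the conserved symmetric tensors, and the divergence maps onto the vectors. So $\sP_h$ has a free resolution of length two. Hence $H^p(\sP_h\otimes\sN)=0$ for $p\leq D-3$, and $H^p(\sP_\xi\otimes\sN)=0$ for $p<D$.

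A perturbation has zero curvature exactly when it is pure gauge, and a gauge parameter acts trivially exactly when it is Killing. Dually, there is an exact sequence
\be
0\to\sM_R\to\sP_h\to\sP_\xi\to\sE\to0,\qquad h_{ab}\mapsto2\partial_{(a}\xi_{b)} .
\ee
After tensoring with $\sN$, its two connecting homomorphisms map $H^{p-2}(\sE\otimes\sN)$ onto $H^p(\sM_R\otimes\sN)$ for $p\leq D-3$.

It remains to identify this map. A cocycle $\sigma_{ab}\alpha^{ab}+\xi_b\beta^b$ satisfies $d_0\alpha^{ab}=-e^{[a}\beta^{b]}$ and $d_0\beta^b=0$. Lifting it to $\sP_\xi$ and applying $d_0$ gives the image of
\be
\omega_{ab}\,\alpha^{ab}+\tfrac12e^ah_{ab}\,\beta^b,\qquad\omega_{ab}=e^c\partial_{[a}h_{b]c} .
\ee
We apply $d_0$ once more, now in $\sP_h$, and use $d_0(\frac12e^ah_{ab})=e^a\omega_{ab}$. The terms containing $\beta$ cancel, leaving $d_0\omega_{ab}\,\alpha^{ab}$. Up to sign $d_0\omega_{ab}$ is the linearized curvature $R_{ab}$, so the map is~\eqref{mapR}.

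\end{document}
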